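\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,algorithm,algpseudocode}
\newcommand{\LTS}{\mathcal{L}}
\newcommand{\HES}{\mathcal{E}}
\newcommand{\obj}{\mathtt{o}}
\newcommand{\true}{\mathtt{true}}
\newcommand{\false}{\mathtt{false}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\lo}[1]{\lfloor #1\rfloor}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\TG}{\mathbf{TG}}
\newcommand{\SG}{\mathbf{SG}}
\newcommand{\Gsat}{\Gamma_{\mathrm{sat}}}
\newcommand{\Flow}{\mathit{Flow}}
\newcommand{\Dem}{\mathit{Dem}}
\newcommand{\val}{\mathit{val}}
\newcommand{\ty}{\mathit{ty}}
\newcommand{\Join}{\mathit{Or}}

\title{Type-Based HFL Model Checking in Time Polynomial in the Number of Distinguishable Calls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{HFL Model Checking and Distinguishable Calls}
\institute{}

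\begin{document}
\maketitle

\begin{abstract}
Model checking for the order-$k$ fragment of higher-order modal fixpoint logic (HFL) is $k$-EXPTIME complete. Hosoi, Kobayashi, and Tsukada gave a type-based algorithm that performs well in experiments. Their main theorem says that it terminates and is correct, but not on which inputs it is fast. We give a type-based algorithm that runs in time $(N+w)^{k+O(1)}$, where $N$ is the input size and the \emph{width} $w$ counts the demanded function calls up to observational equivalence. No bound is assumed on arities, on fixpoint alternation, or on the number of states. The algorithm returns a typability subgame with at most $w$ type bindings per state. In contrast, computing the saturated environment of Hosoi et al.\ is $k$-EXPTIME hard even on inputs of polynomial width. We also show that three natural alternatives to the width admit no such bound.
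\end{abstract}

\section{Introduction}

HFL~\cite{VV} adds higher-order predicates to the modal $\mu$-calculus, and many verification problems for functional programs reduce to its model checking problem~\cite{KTW}. This problem is $k$-EXPTIME complete at order $k\ge1$~\cite{ALS}. Hosoi, Kobayashi, and Tsukada~\cite{HKT} nevertheless obtained a useful algorithm. It collects type bindings by saturation, and solves the typability game of Kobayashi et al.~\cite{KLB} restricted to these bindings. Their main theorem states that the restriction preserves the winner.

The theorem leaves the size of the restricted game unanalyzed, and the evidence for efficiency is experimental. The known fixed-parameter bounds~\cite{KLB} are polynomial in the size of the formula, but $k$-fold exponential in the number of states and in the arity. Local fixpoint iteration~\cite{BKLS} evaluates fixpoints only at needed arguments, but it represents each functional argument by its full table. At order 2 such a table is already exponentially large.

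In this paper we give an algorithm that, for each fixed order, is polynomial in the input size and in the \emph{width} $w$ of the input. The width is a semantic quantity, defined independently of the algorithm. It counts the tuples of arguments at which functions are demanded, where two functional arguments count as one if no demanded call tells them apart. The algorithm returns an environment of at most $w|Q|$ type bindings, where $Q$ is the set of states, and the typability game restricted to it has the right winner. The exponent of the running time is $k+O(1)$. It does not depend on fixpoint alternation, even though the demanded calls may be scattered over exponentially many fixpoint approximants. To our knowledge, this is the first bound of this kind for full HFL.

The result strengthens the theorem of~\cite{HKT} in a precise sense. With the standard flow analysis 0-CFA, and the corresponding setting of our algorithm, our environment is a subset of the saturated one. Moreover, there are inputs on which ours is found in polynomial time, while computing the saturated one is $k$-EXPTIME hard. We also examine whether a simpler parameter would do. One cannot ignore fixpoint approximants, or count only the calls that are actually performed. Unless $\mathrm{P}=\mathrm{NP}$, one cannot use the size of the smallest winning subgame either.

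Section~\ref{sec:prelim} fixes notation and recalls the earlier results. Section~\ref{sec:algo} defines the width and presents the algorithm, which is analyzed in Section~\ref{sec:correct}. Section~\ref{sec:compare} states the comparison with saturation and the lower bounds; their proofs are in the Appendix. Sections~\ref{sec:related} and~\ref{sec:concl} contain related work and concluding remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{HFL Model Checking}

Let $\LTS=(Q,\mathcal{A},\longrightarrow,q_0)$ be a finite labeled transition system (LTS). Simple types are given by $\eta::=\obj\mid\eta\to\eta$. The order of $\obj$ is $0$, and $\mathit{order}(\eta\to\eta')=\max(\mathit{order}(\eta)+1,\mathit{order}(\eta'))$. We put $D_\obj=2^Q$, and let $D_{\eta\to\eta'}$ be the lattice of monotone maps from $D_\eta$ to $D_{\eta'}$.

As in~\cite{HKT}, a formula is given as a \emph{hierarchical equation system} (HES)
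\[
\HES=(F_1:\eta_1=_{\alpha_1}\varphi_1;\ \ldots;\ F_n:\eta_n=_{\alpha_n}\varphi_n).
\]
Here $\eta_1=\obj$, $\alpha_j\in\{\mu,\nu\}$, and $\varphi_j=\lambda X_1\cdots X_\ell.\,\psi_j$ has type $\eta_j$. The body $\psi_j$ has type $\obj$ and is generated by
\[
e::=\true\mid\false\mid e\lor e\mid e\land e\mid\dia{a}e\mid[a]e\mid h\,e_1\cdots e_p\qquad(p\ge0),
\]
where $h$ is a fixpoint variable $F_i$ or a parameter $X_i$. Different equations have different parameters. A \emph{subformula} is an occurrence of a subexpression with respect to this grammar. The order of $\HES$ is the largest order of the $\eta_j$. We write $N$ for the total size of $\LTS$ and $\HES$, including types.

We shall need the semantics for other lattices as well. A \emph{system} consists of finite lattices $A_1,\ldots,A_n$, monotone maps $f_j:A_1\times\cdots\times A_n\to A_j$, and signs $\alpha_j$. The \emph{completion} of a prefix $\vec d\in A_1\times\cdots\times A_{j-1}$ is defined by downward induction on its length. A prefix of length $n$ is its own completion. Otherwise, let $g(y)$ be the value of $f_j$ at the completion of $(\vec d,y)$. The \emph{Kleene sequence} over $\vec d$ starts with $y^0=\bot$ if $\alpha_j=\mu$ and $y^0=\top$ if $\alpha_j=\nu$, and continues with $y^{m+1}=g(y^m)$. It is monotone and reaches a limit $y^\infty$. The completion of $\vec d$ is that of $(\vec d,y^\infty)$.

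An \emph{index} is a tuple $\beta\in(\mathbb{N}\cup\{\infty\})^n$. It determines an \emph{approximant} $\rho_\beta$, whose component $\rho_\beta(j)$ is the element $y^{\beta_j}$ of the Kleene sequence over $(\rho_\beta(1),\ldots,\rho_\beta(j-1))$. Thus $\rho_\beta(j)$ depends only on $\beta_1,\ldots,\beta_j$. With $\infty+1=\infty$, we have
\begin{equation}\label{eq:step}
\rho_{\beta[j\mapsto\beta_j+1]}(j)=f_j(\rho_\beta)\qquad\text{if $\beta_i=\infty$ for all $i>j$.}
\end{equation}
The \emph{solution} $\rho_\infty$ is the approximant with index $(\infty,\ldots,\infty)$.

The system of $\HES$ has $A_j=D_{\eta_j}$, and $f_j$ is the usual interpretation $\sem{\varphi_j}$. We write $\LTS\models\HES$ if $q_0\in\rho_\infty(1)$. \emph{HFL model checking} is the problem of deciding this relation.

\begin{lemma}\label{lem:rel}
Consider two systems $(A_j,f_j)_j$ and $(A'_j,f'_j)_j$ with the same signs, and a relation between $A_j$ and $A'_j$ for each $j$. Suppose that the initial elements $y^0$ are related, and that $f_j$ and $f'_j$ map componentwise related tuples to related elements. Then $\rho_\beta$ and $\rho'_\beta$ are componentwise related for every $\beta$.
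\end{lemma}
\begin{proof}
We show, by downward induction on their length, that related prefixes have related Kleene sequences and related completions. The elements $y^m$ are related by induction on $m$. The limits are related since both sequences are eventually constant, and hence so are the completions. The lemma follows component by component.\qed
\end{proof}

Let $\Omega_j$ be the least natural number that is even if $\alpha_j=\nu$, odd if $\alpha_j=\mu$, and at least $\Omega_{j+1}$ if $j<n$. In a parity game, a player who cannot move loses, and player 0 wins an infinite play if the largest priority seen infinitely often is even.

Suppose that each $A_j$ is a lattice of bit vectors and each $f_j$ is given by a monotone Boolean circuit. The positions of the \emph{circuit game} are the bits and the gates. From a bit of $A_j$, which has priority $\Omega_j$, play proceeds to the corresponding output of $f_j$. Gates have priority $0$. Player 0 selects an input of an $\lor$-gate, and player 1 an input of an $\land$-gate. It is standard that the bits set in the solution are those from which player 0 wins, and that she wins from them with a positional strategy~\cite{AN}.

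The winning regions of a parity game can be computed in deterministic polynomial time. This recent result is due to OpenAI; see~\cite{Fearnley} for an exposition and \cite[Theorem~1]{Comin} for an explicit statement and proof. We use it only as a subroutine.

\subsection{Type-Based Characterization and Saturation}

Refinement types are given by $\tau::=q\mid\sigma\to\tau$, where $q\in Q$ and $\sigma$ is a finite set of types, written $\top$ when empty. Only types that refine a simple type are considered. Subtyping is defined as follows: $q\le q$; $\sigma\le\sigma'$ if each member of $\sigma'$ has a subtype in $\sigma$; and $\sigma\to\tau\le\sigma'\to\tau'$ if $\sigma'\le\sigma$ and $\tau\le\tau'$.

An environment $\Gamma$ is a set of bindings $h:\tau$. We write $\Gamma\vdash e:\sigma$ if $\Gamma\vdash e:\tau$ for all $\tau\in\sigma$. Judgments are derived by the usual intersection type rules for variables, abstraction, application, and subsumption, and by the following rules. The formula $\true$ has every type $q$, and $\false$ has none. A disjunction (conjunction) has type $q$ if some (each) operand has. The formula $\dia{a}e$ (the formula $[a]e$) has type $q$ if $e$ has type $q'$ for some (each) $a$-successor $q'$ of $q$.

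The \emph{typability game} $\TG(\LTS,\HES)$ starts at $F_1:q_0$. At a position $F_j:\tau$, which has priority $\Omega_j$, player 0 chooses an environment $\Gamma'$ with $\Gamma'\vdash\varphi_j:\tau$. At $\Gamma'$, which has priority $0$, player 1 chooses a member of $\Gamma'$. In the \emph{subgame} $\SG(\LTS,\HES,\Gamma)$, player 0 must choose $\Gamma'\subseteq\Gamma$. A game is \emph{winning} if player 0 wins it.

\begin{theorem}[\cite{KLB}]\label{thm:KLB}
$\LTS\models\HES$ if and only if $\TG(\LTS,\HES)$ is winning.
\end{theorem}

To \emph{unfold} a call $F_j\,\vec\chi$ of type $\obj$ is to replace it by $[\vec\chi/\vec X]\psi_j$. Consider the calls obtained from $F_1$ by repeated unfolding, without ever looking inside arguments. The set $\Flow(X)$ consists of the formulas that these calls pass to the parameter $X$. Fix sets $\Flow'(X)\supseteq\Flow(X)$. The \emph{saturated environment} $\Gsat$ is the least environment with the following two properties.
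\begin{itemize}
\item It contains $F_j:\top\to\cdots\to\top\to q$ whenever $\alpha_j=\nu$ and $q\in Q$.
\item It contains $F_j:\sigma_1\to\cdots\to\sigma_\ell\to q$ whenever $\Gsat,X_1:\sigma_1,\ldots,X_\ell:\sigma_\ell\vdash\psi_j:q$ and, for each $i$ with $\sigma_i\ne\top$, the parameter $X_i$ occurs in $\psi_j$ and $\Gsat\vdash\chi:\sigma_i$ for some $\chi\in\Flow'(X_i)$.
\end{itemize}

\begin{theorem}[\cite{HKT}]\label{thm:HKT}
$\LTS\models\HES$ if and only if $\SG(\LTS,\HES,\Gsat)$ is winning.
\end{theorem}

\section{A Width-Sensitive Algorithm for HFL Model Checking}\label{sec:algo}

\subsection{The Idea of the Algorithm}

Saturation examines a function under every subset of the types of an argument. We would like to examine it once for each argument that it receives, and to identify arguments that behave alike. This subsection makes that count precise.

We first say which approximants matter for an equation. Draw an edge from $i$ to $i'$ if $F_{i'}$ occurs in $\psi_i$. Let $R(j)$ be the set of endpoints of nonempty paths from $j$ whose intermediate vertices all exceed $j$. Concatenating paths gives
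\begin{equation}\label{eq:R}
R(i)\subseteq R(j)\qquad\text{if $i\in R(j)$ and $i>j$.}
\end{equation}
An index $\beta$ is a \emph{$j$-index} if $\beta_i=\infty$ unless $i\le j$ and $\{i,j\}\subseteq R(i)$. In words, $F_i$ may be approximated only if it is recursive and its iteration uses $F_j$. In particular, non-recursive auxiliary functions are never cut off.

Next, we group the functional arguments that will be compared with each other. A \emph{pooling} $\pi$ partitions the subformulas of the bodies into \emph{pools}. All members of a pool have the same simple type, and the subformulas of type $\obj$ form a single pool, denoted by $\obj$. We write $\pi(e)$ for the pool of $e$. The \emph{coarse} pooling has one pool for each type. In the \emph{fine} pooling, each subformula of function type is a pool by itself. The algorithm works for any pooling.

A \emph{head} is a pool or a fixpoint variable, so it has a simple type and an order. A \emph{value} is a pair $(P,d)$ of a pool $P$, called its \emph{tag}, and a semantic element $d$ of the type of $P$. Tags are ignored when values are used in semantic expressions.

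\begin{definition}[Demands]\label{def:dem}
The sets $\Dem(P)$ of tuples of values, one for each head $P$, are the least sets such that $()\in\Dem(\obj)$, $()\in\Dem(F_1)$, and the following holds. Let $\vec v\in\Dem(F_j)$ and let $\beta$ be a $j$-index. For subformulas $e$ of $\psi_j$, put $\val(e)=(\pi(e),\sem{e})$, interpreting fixpoint variables by $\rho_\beta$ and parameters by $\vec v$. If $e=h\,e_1\cdots e_p$ and $\vec u\in\Dem(\pi(e))$, then
\[
(\val(e_1),\ldots,\val(e_p),\vec u)\in\Dem(P),
\]
where $P=h$ if $h$ is a fixpoint variable, and $P$ is the tag of $v_i$ if $h=X_i$.
\end{definition}

\begin{definition}[Width]
Two values $(P,d)$ and $(P',d')$ are \emph{equivalent} if $P=P'$ and $d\,\vec u=d'\,\vec u$ for all $\vec u\in\Dem(P)$. Tuples are compared componentwise. The \emph{width} $w$ is the sum, over all heads $P$, of the number of equivalence classes in $\Dem(P)$.
\end{definition}

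At order 1 the only pool is $\obj$, and $w-1$ is simply the number of demanded pairs of a fixpoint variable and a tuple of sets of states.

\begin{example}\label{ex:rot}
Consider the order-2 HES
\[
\begin{array}{ll}
S=_\nu F\,G\,(\dia{b}\true);\qquad & F=_\mu\lambda f\,X.\,X\lor F\,(T\,f)\,(f\,X);\\
T=_\mu\lambda g\,Y.\,g\,(g\,Y); & G=_\mu\lambda Z.\,\dia{a}Z.
\end{array}
\]
It says that some sequence $a^{2^i-1}b$ is enabled. Let $\LTS$ be an $a$-cycle of length $m$ with a $b$-loop at one state $q_1\ne q_0$. Every demanded argument of type $\obj$ is a singleton, and every demanded argument of type $\obj\to\obj$ is a rotation of the cycle. Hence $w=O(m^2)$ for the coarse pooling. The full table of a single functional argument has $2^m$ rows.\qed
\end{example}

The algorithm keeps a set of argument tuples for each head, and tabulates functions on these tuples only. The tables give a lower and an upper bound on the answer. If the bounds disagree, a tuple is missing. The main difficulty is to find a missing tuple that is \emph{demanded}, since other tuples may lead to arbitrarily many further ones. We do this by descending to an approximant at which a disagreement originates.

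\subsection{The Algorithm}

\begin{definition}[Frames]
A \emph{frame} $C$ assigns a finite set $C(P)$ of \emph{columns} to each head $P$, with $C(\obj)=C(F_1)=\{()\}$. A \emph{table} for $P$ is a map $C(P)\to2^Q$, tagged with $P$. If $P$ has type $\eta'_1\to\cdots\to\eta'_\ell\to\obj$, a column of $P$ is a tuple $(c_1,\ldots,c_\ell)$, where $c_i$ is a table for a pool of type $\eta'_i$.
\end{definition}

The definition is by induction on orders. Tables for $\obj$ and for $F_1$ are identified with sets of states. We write $t\le t'$ if the tables $t$ and $t'$ have the same tag and $t(c)\subseteq t'(c)$ for all $c$. Columns are ordered componentwise.

Let $x=(x_1,\ldots,x_n)$ be tables for $F_1,\ldots,F_n$, and let $c\in C(F_j)$. For each subformula $e$ of $\psi_j$, we define a lower table $\lo{e}$ and an upper table $\up{e}$ for $\pi(e)$, \emph{at} $(x,c)$. Constants, connectives, and modalities have their usual meaning. For $e=h\,e_1\cdots e_p$, let $H=x_i$ if $h=F_i$, and $H=c_i$ if $h=X_i$. We call the tag $P$ of $H$ the \emph{target} of $e$. For $b\in C(\pi(e))$, put
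\begin{align*}
\lo{e}(b)&=\bigcup\{H(c')\mid c'\in C(P),\ c'\le(\lo{e_1},\ldots,\lo{e_p},b)\},\\
\up{e}(b)&=\bigcap\{H(c')\mid c'\in C(P),\ c'\ge(\up{e_1},\ldots,\up{e_p},b)\}.
\end{align*}
Here $b$ is appended as a tuple, and the empty intersection is $Q$.

The maps $f_j^-(x)(c)=\lo{\psi_j}$ and $f_j^+(x)(c)=\up{\psi_j}$ are monotone in $x$. With the signs $\alpha_j$, they form the \emph{lower} and the \emph{upper system}, whose approximants we denote by $x^-_\beta$ and $x^+_\beta$. We say that $j$ is \emph{open at} $\beta$ if $x^-_\beta(j)\ne x^+_\beta(j)$.

Tables translate into types as follows. For a table $t$ for $P$, let
\[
\ty(t)=\{\ty(c,q)\mid c\in C(P),\ q\in t(c)\},\qquad \ty(c,q)=\sigma_1\to\cdots\to\sigma_\ell\to q.
\]
Here $\sigma_i=\ty(c_i)$, except that $\sigma_i=\top$ if $P=F_j$ and $X_i$ does not occur in $\psi_j$. Finally, let $\Gamma(x)=\{F_j:\tau\mid 1\le j\le n,\ \tau\in\ty(x_j)\}$. Types are stored with common subexpressions shared.

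\begin{algorithm}[t]
\caption{HFL model checking by refinement of frames}\label{alg}
\begin{algorithmic}[1]
\State $C(\obj),C(F_1):=\{()\}$; \ $C(P):=\emptyset$ for all other heads $P$
\Loop
 \State \textbf{if} $q_0\in x^-_\infty(1)$ \textbf{then return} ``yes'' and $\Gamma(x^-_\infty)$
 \State \textbf{if} $q_0\notin x^+_\infty(1)$ \textbf{then return} ``no'' and $\Gamma(x^-_\infty)$
 \State $j:=1$; \ $\beta:=(\infty,\ldots,\infty)$
 \Loop
  \State \textbf{if} $j\in R(j)$ \textbf{then} $\beta_j:=\min\{m\in\mathbb{N}\mid j\text{ is open at }\beta[j\mapsto m+1]\}$\label{l:min}
  \State \textbf{if} no member of $R(j)$ is open at $\beta$ \textbf{then break}
  \State $j:=$ the least member of $R(j)$ that is open at $\beta$
 \EndLoop
 \State choose $c\in C(F_j)$ with $f^-_j(x^-_\beta)(c)\ne f^+_j(x^+_\beta)(c)$\label{l:c}
 \State compute the lower tables at $(x^-_\beta,c)$ and the upper tables at $(x^+_\beta,c)$
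 \State choose a minimal subformula $e=h\,e_1\cdots e_p$ of $\psi_j$ with $\lo{e}\ne\up{e}$
 \State choose $b$ with $\lo{e}(b)\ne\up{e}(b)$, and let $P$ be the target of $e$\label{l:b}
 \State add the column $(\lo{e_1},\ldots,\lo{e_p},b)$ to $C(P)$
 \State \textbf{if} $P$ is a pool \textbf{then} $C(P'):=\emptyset$ for all heads $P'$ of higher order than $P$
\EndLoop
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg} shows the procedure. A \emph{round} is an iteration of its outer loop. The algorithm does not need to know $w$. Our main result is the following.

\begin{theorem}[Correctness and Complexity]\label{thm:main}
Let $\HES$ have order at most $k$, where $k\ge1$, and let $w$ be the width of $(\LTS,\HES)$ for a given pooling.
\begin{enumerate}
\item Algorithm~\ref{alg} terminates within $(w+1)^k$ rounds. Apart from solving polynomially many parity games of polynomial size, each round takes polynomial time. These polynomials in $N+w$ do not depend on $k$.
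\item The returned environment $\Gamma$ has at most $w|Q|$ bindings.
\item The answer is ``yes'' if and only if $\SG(\LTS,\HES,\Gamma)$ is winning, if and only if $\LTS\models\HES$.
\end{enumerate}
Consequently, $\LTS\models\HES$ can be decided in time $(N+w)^{k+O(1)}$.
\end{theorem}

Only the last sentence uses the polynomial-time solvability of parity games. The older algorithm of~\cite{Calude} already gives quasi-polynomial time for each fixed $k$. For the coarse pooling, $\Dem(P)$ is no larger than the set of all semantic argument tuples of $P$. Thus $w$ is at most $k$-fold exponential in a polynomial of $N$, and the worst case remains within $k$-EXPTIME.

\begin{example}
In Example~\ref{ex:rot}, let $P$ be the pool of type $\obj\to\obj$, and let $q_2$ be the $a$-predecessor of $q_1$. Initially $C(P)$ is empty, so there is only one table $\varepsilon$ for $P$. The first round adds $(\varepsilon,\{q_1\})$ to $C(F)$. The second round finds a disagreement at $f\,X$, adds $(\{q_1\})$ to $C(P)$, and empties $C(F)$. The third adds $(\{q_1\})$ to $C(G)$. The fourth adds the refined column $(t,\{q_1\})$ to $C(F)$, where $t(\{q_1\})=\{q_2\}$.\qed
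\end{example}

\section{Correctness of the Algorithm}\label{sec:correct}

Theorem~\ref{thm:main} is the conjunction of Theorems~\ref{thm:sound} and~\ref{thm:term} below.

\subsection{Soundness of the Algorithm}

\begin{theorem}[Soundness]\label{thm:sound}
If the algorithm returns, then part 3 of Theorem~\ref{thm:main} holds.
\end{theorem}

We prepare two lemmas, which hold for every frame. For a table $t$ for $P$ and a semantic element $d$ of the same type, define by induction on the order:
\begin{align*}
t\preceq d&\quad\text{if $t(c)\subseteq d\,\vec v$ whenever $c\in C(P)$ and $c\preceq\vec v$},\\
d\preceq t&\quad\text{if $d\,\vec v\subseteq t(c)$ whenever $c\in C(P)$ and $\vec v\preceq c$}.
\end{align*}
Here $\vec v$ ranges over all tuples of semantic arguments, and tuples are compared componentwise. For the pool $\obj$, both relations are inclusion. Note that $t'\le t\preceq d$ implies $t'\preceq d$, and that $d\preceq t\le t'$ implies $d\preceq t'$.

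\begin{lemma}\label{lem:sandwich}
Let $e$ be a subformula of $\psi_j$. Take its tables at $(x,c)$ and its meaning at $(\rho,\vec v)$.
\begin{enumerate}
\item If $x\preceq\rho$ and $c\preceq\vec v$, then $\lo{e}\preceq\sem{e}$. If $\rho\preceq x$ and $\vec v\preceq c$, then $\sem{e}\preceq\up{e}$.
\item For every index $\beta$, we have $x^-_\beta\preceq\rho_\beta\preceq x^+_\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat the lower bounds; the upper bounds are dual. Part 1 is proved by induction on $e$. Constants are immediate, and the connectives and modalities are monotone. Let $e=h\,e_1\cdots e_p$, so that $H\preceq\sem{h}$ by assumption. Let $b\in C(\pi(e))$ and $b\preceq\vec u$. If $c'\le(\lo{e_1},\ldots,\lo{e_p},b)$, then $c'\preceq(\sem{e_1},\ldots,\sem{e_p},\vec u)$ by the induction hypothesis. Hence $H(c')\subseteq\sem{e}\,\vec u$. Taking the union over $c'$ gives $\lo{e}(b)\subseteq\sem{e}\,\vec u$.

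By part 1, $x\preceq\rho$ implies $f^-_j(x)\preceq f_j(\rho)$. The least table is related to $\bot$, and the greatest table to $\top$. Part 2 therefore follows from Lemma~\ref{lem:rel}.\qed
\end{proof}

\begin{lemma}\label{lem:types}
Let $c\in C(F_j)$, and let $\Delta$ consist of the bindings $X_i:\ty(c_i)$ for the parameters occurring in $\psi_j$. Then $\Gamma(x),\Delta\vdash e:\ty(\lo{e})$ for each subformula $e$ of $\psi_j$, where $\lo{e}$ is taken at $(x,c)$. In particular, $q\in f^-_j(x)(c)$ implies $\Gamma(x)\vdash\varphi_j:\ty(c,q)$.
\end{lemma}
\begin{proof}
We use induction on $e$. The typing rules for constants, connectives, and modalities mirror their meanings. Let $e=h\,e_1\cdots e_p$ and $q\in\lo{e}(b)$. Then $q\in H(c')$ for some $c'\le(\lo{e_1},\ldots,\lo{e_p},b)$. The environment therefore gives $h$ a type $\sigma_1\to\cdots\to\sigma_\ell\to q$ with $\sigma_i\subseteq\ty(c'_i)$.

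For $i\le p$ we have $\sigma_i\subseteq\ty(\lo{e_i})$, so the induction hypothesis and the application rule give $e:\sigma_{p+1}\to\cdots\to\sigma_\ell\to q$. Since $\sigma_{p+i}\subseteq\ty(b_i)$, subsumption gives $e:\ty(b,q)$. The last claim follows by abstraction.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sound}]
By Lemma~\ref{lem:sandwich}, $x^-_\infty(1)\subseteq\rho_\infty(1)\subseteq x^+_\infty(1)$, so either answer is correct. If $\SG(\LTS,\HES,\Gamma)$ is winning, then so is $\TG(\LTS,\HES)$, because only player 0 is restricted in the subgame. Hence $\LTS\models\HES$ by Theorem~\ref{thm:KLB}.

It remains to show that the subgame is winning when the answer is ``yes''. Regard a tuple $x$ of tables as the set of bits $(j,c,q)$ with $q\in x_j(c)$. Represent the lower system by monotone circuits, and fix a positional winning strategy of player 0 in the circuit game. For a bit $(j,c,q)$ of $x^-_\infty$, let $y$ be the set of bits that can be visited next under this strategy. Then $y\subseteq x^-_\infty$ and $q\in f^-_j(y)(c)$. By Lemma~\ref{lem:types}, $\Gamma(y)$ is a legal move from $F_j:\ty(c,q)$ in the subgame.

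Player 0 plays the subgame while remembering a bit that represents the current binding, starting with $(1,(),q_0)$. She moves to $\Gamma(y)$. Whichever binding player 1 selects is represented by a bit of $y$, which she remembers next. She is never stuck. An infinite play has the same sequence of priorities $\Omega_j$ as a play that follows her strategy in the circuit game, so she wins it.\qed
\end{proof}

\subsection{Termination and Complexity of the Algorithm}

\begin{theorem}[Complexity]\label{thm:term}
Every step of the algorithm is well defined, and parts 1 and 2 of Theorem~\ref{thm:main} hold.
\end{theorem}

A column $c\in C(P)$ is \emph{realized by} $\vec v\in\Dem(P)$ if corresponding components have the same tags and $c\preceq\vec v\preceq c$. A frame is \emph{realized} if each of its columns is realized by some tuple. The initial frame is realized. If $c$ is realized by $\vec v$, the definition of $\preceq$ gives
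\begin{equation}\label{eq:real}
t\preceq d\preceq t'\quad\Longrightarrow\quad t(c)\subseteq d\,\vec v\subseteq t'(c).
\end{equation}

\begin{lemma}\label{lem:size}
A realized frame has at most $w$ columns in total.
\end{lemma}
\begin{proof}
It suffices to show that columns $c,c'\in C(P)$ realized by equivalent tuples $\vec v,\vec v'$ are equal. For each $i$, the tables $c_i$ and $c'_i$ have the same tag $P'$. Let $b\in C(P')$ be realized by $\vec u\in\Dem(P')$. By (\ref{eq:real}) and equivalence, $c_i(b)=v_i\,\vec u=v'_i\,\vec u=c'_i(b)$.\qed
\end{proof}

The next lemma is the reason why alternation does not enter the exponent. The inner loop fixes one entry of the index at a time and never backtracks.

\begin{lemma}[Descent]\label{lem:descent}
The inner loop stops within $n$ iterations. When it stops, $\beta$ is a $j$-index, no member of $R(j)$ is open at $\beta$, and $f^-_j(x^-_\beta)\ne f^+_j(x^+_\beta)$.
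\end{lemma}
\begin{proof}
We show that the following hold at the start of each iteration:
\begin{enumerate}
\item[(a)] $\beta$ is a $j$-index and $\beta_j=\infty$;
\item[(b)] $j$ is open at $\beta$;
\item[(c)] no $i\in R(j)$ with $i<j$ is open at $\beta$.
\end{enumerate}
They hold initially, since the algorithm has not returned and so $q_0\in x^+_\infty(1)\setminus x^-_\infty(1)$.

Assume (a)--(c), and suppose that $j\in R(j)$. The sequences $x^-_{\beta[j\mapsto m]}(j)$ and $x^+_{\beta[j\mapsto m]}(j)$ agree for $m=0$. They are eventually constant, with different limits by (b). Hence the minimum in line~\ref{l:min} exists, and $j$ is not open at the updated $\beta$. Components before the $j$-th are unaffected by the update. If $j\notin R(j)$, line~\ref{l:min} does nothing.

In both cases, after line~\ref{l:min} the index $\beta$ is a $j$-index, no $i\in R(j)$ with $i\le j$ is open at $\beta$, and $j$ is open at $\beta[j\mapsto\beta_j+1]$. By (\ref{eq:step}), the last fact says that $f^-_j(x^-_\beta)\ne f^+_j(x^+_\beta)$. This proves the conclusion if the loop stops here.

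Otherwise, let $j'$ be the least open member of $R(j)$. Then $j'>j$, and (b) holds for $j'$. By (\ref{eq:R}) we have $R(j')\subseteq R(j)$, so (c) follows from minimality. For (a), let $\beta_i$ be finite, so that $i\le j$ and $\{i,j\}\subseteq R(i)$. Then $R(j)\subseteq R(i)$, either trivially or by (\ref{eq:R}), and so $j'\in R(i)$. Since $j$ increases in each iteration, there are at most $n$ iterations.\qed
\end{proof}

\begin{lemma}[Progress]\label{lem:progress}
Suppose that a round starts with a realized frame and does not return. Then the choices in lines~\ref{l:c}--\ref{l:b} are possible, the added column is not already in $C(P)$, and the round ends with a realized frame.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:descent}, the column $c$ exists, so $\lo{\psi_j}\ne\up{\psi_j}$. Let $e$ be a minimal subformula with $\lo{e}\ne\up{e}$. Constants, connectives, and modalities are treated alike in the two evaluations, so $e$ has the form $h\,e_1\cdots e_p$. By minimality, $\lo{e_i}=\up{e_i}$; call this table $t_i$. The two evaluations also use the same table $H$ for $h$. Indeed, $h$ is either a parameter, or some $F_i$ with $i\in R(j)$, and such an $i$ is not open. Put $c^*=(t_1,\ldots,t_p,b)$.

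Let $c$ be realized by $\vec v\in\Dem(F_j)$ and $b$ by $\vec u\in\Dem(\pi(e))$. Interpret subformulas at $(\rho_\beta,\vec v)$. Lemma~\ref{lem:sandwich} gives
\[
t_i\preceq\sem{e_i}\preceq t_i\qquad\text{and}\qquad\lo{e}\preceq\sem{e}\preceq\up{e}.
\]
Since $\beta$ is a $j$-index, and $c$ and $\vec v$ have the same tags, Definition~\ref{def:dem} puts $(\val(e_1),\ldots,\val(e_p),\vec u)$ in $\Dem(P)$. This tuple realizes $c^*$.

By (\ref{eq:real}), $\lo{e}(b)\subseteq\up{e}(b)$. If $c^*$ were already in $C(P)$, the definition of the two tables would give $\up{e}(b)\subseteq H(c^*)\subseteq\lo{e}(b)$. This contradicts the choice of $b$. So $c^*$ is new, and in particular $P\ne\obj$.

It remains to consider the effect of the update on the other columns. If $P$ is a fixpoint variable, there is none, since columns contain tables for pools only. Let $P$ be a pool of order $r\ge1$. The surviving columns, including $c^*$, belong to heads of order at most $r$. They consist of tables for pools of order less than $r$. The columns of those pools are unchanged, and hence so is the relation $\preceq$ on their tables. Thus the surviving columns remain well formed and realized.\qed
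\end{proof}

\begin{proof}[of Theorem~\ref{thm:term}]
By Lemmas~\ref{lem:size}--\ref{lem:progress}, all steps are well defined, and every frame of the run is realized and has at most $w$ columns. This gives $|\Gamma|\le w|Q|$.

A subformula of function type is an argument, so every pool has order less than $k$. For $1\le r<k$, let $s_r$ be the total number of columns of pools of order $r$. Let $s_k$ be the total number of columns of fixpoint variables. A round that does not return increases one entry of $(s_1,\ldots,s_k)\in\{0,\ldots,w\}^k$ and leaves the earlier entries unchanged. The vector thus increases lexicographically, and there are at most $(w+1)^k$ rounds.

We now bound the cost of a round. A table has at most $w|Q|$ bits, and a column consists of at most $N$ tables. For a fixed table $t$ with the appropriate tag, the condition $t\le\lo{e_i}$ is a conjunction of bits of $\lo{e_i}$, and the failure of $t\ge\up{e_i}$ is a disjunction of bits of $\up{e_i}$. The bit $q\in\lo{e}(b)$ says that, for some $c'$, the comparison succeeds and $q\in H(c')$. The bit $q\in\up{e}(b)$ says that, for every $c'$, the comparison fails or $q\in H(c')$. Hence monotone circuits for all $f^\pm_j$ can be built in time polynomial in $N+w$.

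The completion of a prefix is obtained from one circuit game, in which the bits of the prefix are constants. Each Kleene sequence of the lower or upper system stabilizes within $w|Q|$ steps. Therefore any approximant $x^\pm_\beta$ can be computed, component by component, by solving $O(nw|Q|)$ games. Line~\ref{l:min} tests at most $w|Q|$ values of $m$, and is executed at most $n$ times. The remaining lines evaluate the circuits and compare tables. None of these bounds depends on $k$.\qed
\end{proof}

\section{Comparison with Saturation and Lower Bounds}\label{sec:compare}

Hosoi et al.\ suggest computing $\Flow'$ by 0-CFA, which we recall in the Appendix. In that case, our subgame is part of theirs.

\begin{proposition}\label{prop:sub}
If the pooling is fine and $\Flow'$ is given by 0-CFA, then the environment $\Gamma$ returned by Algorithm~\ref{alg} is a subset of $\Gsat$.
\end{proposition}

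Enlarging the environment only helps player 0, so Theorem~\ref{thm:main} implies Theorem~\ref{thm:HKT} for 0-CFA. The gap in cost can be as large as the complexity of the problem allows, even with exact flow information.

\begin{theorem}\label{thm:sep}
For each $k\ge1$ there is a class of inputs of order at most $k$ with the following properties. The width is $O(N^2)$ for both the fine and the coarse pooling. Deciding whether a given binding belongs to $\Gsat$ is $k$-EXPTIME hard, for every choice of $\Flow'$.
\end{theorem}

Definition~\ref{def:dem} is generous in two visible ways. It evaluates arguments at approximants, and it applies each member of a pool to the arguments of the other members. The next theorem shows that neither feature can simply be dropped.

Let $w_{\mathrm{lim}}$ be defined like the width for the coarse pooling, but using only the index $(\infty,\ldots,\infty)$. For an HES without recursion, let $U$ be the least set of formulas that contains $F_1$ and is closed under taking subformulas of type $\obj$ and under unfolding a call at the root. Let $w_{\mathrm{call}}$ be the number of distinct tuples $(F_j,\sem{\chi_1},\ldots,\sem{\chi_\ell})$ with $F_j\,\chi_1\cdots\chi_\ell\in U$. We write $\exp_0(x)=x$ and $\exp_{r+1}(x)=2^{\exp_r(x)}$.

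\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item For each $k\ge1$, no algorithm solves order-$k$ HFL model checking in time $\exp_{k-1}((N+w_{\mathrm{lim}})^{O(1)})$.
\item For each $r$ there is a $k$ such that no algorithm solves it, for HESs of order at most $k$ without recursion, in time $\exp_r((N+w_{\mathrm{call}})^{O(1)})$.
\item Unless $\mathrm{P}=\mathrm{NP}$, no algorithm for order 1 runs, on all positive instances, in time polynomial in $N$ and in the least $|\Gamma|$ for which $\SG(\LTS,\HES,\Gamma)$ is winning.
\end{enumerate}
\end{theorem}

\section{Related Work}\label{sec:related}

The closest work is that of Hosoi et al.~\cite{HKT}, from which we take the goal of finding a small subgame of the game of~\cite{KLB}, and the use of indexed approximants. They use approximants in the completeness proof, whereas our algorithm searches among them. We do not claim to be faster on every input. An optimized saturation can cover many arguments with a single type, and may then succeed although the width is large. The two algorithms can be run side by side.

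The fixed-parameter bounds for HFL~\cite{KLB} and for recursion schemes (see~\cite{Parys}) require the arity and the number of states to be bounded. Theorem~\ref{thm:main} needs neither bound.

Restricting fixpoint computation to needed arguments goes back to minimal function graphs~\cite{JM}, and the width is a higher-order analogue of their size. Axelsson and Lange~\cite{AL} applied the idea to order-1 HFL. Bruse et al.~\cite{BKLS} extended it to nested fixpoints of all orders, with arguments tabulated in full. Rosendahl~\cite{Rosendahl} tabulates functional arguments only on their needed parts, for least fixpoints. We are not aware of a bound like that of Theorem~\ref{thm:main} for either method.

Identifying objects by their results on a growing set of tests is the principle of Angluin's observation tables~\cite{Angluin}, and Lemma~\ref{lem:size} is the counterpart of her bound on the number of states. Refining an under-approximation and an over-approximation together also underlies the model checker of Ramsay et al.~\cite{RNO} for recursion schemes. What we add to these ideas is the descent of Lemma~\ref{lem:descent} and the invariant that every column is realized by a demanded tuple.

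\section{Conclusion}\label{sec:concl}

We have shown that, at each fixed order, HFL model checking takes time polynomial in the input size and the width, and that a typability subgame with at most $w|Q|$ bindings suffices. The order enters the exponent only because columns of higher order are discarded when a pool is refined. We have not been able to decide whether one polynomial suffices for all orders. The algorithm has not been implemented, and its practical performance remains to be evaluated.

\appendix
\section{Proofs for Section~\ref{sec:compare}}

\subsection{Proof of Proposition~\ref{prop:sub}}

By 0-CFA we mean the least relations ``may denote'' and ``flows to'' that satisfy the following rules.
\begin{itemize}
\item A fixpoint variable $F$ may denote $(F,0)$.
\item A parameter $X$ may denote whatever a subformula flowing to $X$ may denote.
\item If $e=h\,e_1\cdots e_p$ is a subformula and $h$ may denote $(F,r)$, then $e$ may denote $(F,r+p)$, and $e_i$ flows to the $(r+i)$-th parameter of $F$.
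\end{itemize}
Inductively, an \emph{instance} of a subformula is obtained by replacing each parameter $X$ with a member of $\Flow'(X)$, and $\Flow'(X)$ is the set of instances of the subformulas that flow to $X$.

Identify each pool other than $\obj$ with its only member. Say that a subformula $e$ \emph{supports} a table $t$ if $t$ has tag $\pi(e)$ and $\Gsat\vdash\chi:\ty(t)$ for some instance $\chi$ of $e$. We show that every frame of the run has the following property.
\begin{quote}
$(*)$ For each $c\in C(P)$, each component $c_i$ is supported by a subformula that flows to the $(r+i)$-th parameter of $F$ whenever $P$ may denote $(F,r)$.
\end{quote}
The initial frame satisfies $(*)$. Assume $(*)$ for the current frame. Then each $c\in C(F_j)$ comes with formulas $\chi_i\in\Flow'(X_i)$ such that $\Gsat\vdash\chi_i:\ty(c_i)$.

Call a table $x_j$ \emph{covered} if $\Gsat\vdash F_j:\ty(x_j)$. Suppose that all components of $x$ are covered. Then Lemma~\ref{lem:types} and the closure rule for $\Gsat$ show that $F_j:\tau\in\Gsat$ for all $\tau\in\ty(f^-_j(x))$. In particular, $f^-_j(x)$ is covered. The initial table of a Kleene sequence is covered, vacuously for $\mu$, and by subsumption from the bindings $F_j:\top\to\cdots\to\top\to q$ for $\nu$. Apply Lemma~\ref{lem:rel} to two copies of the lower system, with the relation ``equal and covered''. It shows that every $x^-_\beta$ is covered. Since $x^-_\infty(j)=f^-_j(x^-_\infty)$, we get $\Gamma(x^-_\infty)\subseteq\Gsat$.

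It remains to verify $(*)$ for a new column $(\lo{e_1},\ldots,\lo{e_p},b)$ of $P$. By Lemma~\ref{lem:types} and substitution, $\Gsat\vdash[\vec\chi/\vec X]e_i:\ty(\lo{e_i})$, so $e_i$ supports $\lo{e_i}$. Suppose that $P$ may denote $(F,r)$. Then so may $h$, because either $h=P$, or $h$ is a parameter to which $P$ flows by $(*)$ for $c$. Thus $e_i$ flows to the $(r+i)$-th parameter of $F$. Moreover, $e$ may denote $(F,r+p)$, so $(*)$ for $b$ covers the remaining components.\qed

\subsection{Guarded Equations}

The remaining proofs use one construction. Given $\HES$ of order at most $k$, where $k\ge1$, replace each equation by
\[
F'_j=_{\alpha_j}\lambda Z\,\vec X.\ Z\lor\psi'_j,
\]
where $Z$ has type $\obj$. The body $\psi'_j$ is obtained from $\psi_j$ by writing $F'_i\,Z$ for $F_i$ and by \emph{guarding} each original argument $e$, at every depth. An argument of type $\obj$ becomes $Z\lor e$. An argument of function type $\eta$ becomes $\Join_\eta\,Z\,e$, where
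\[
\Join_\eta=_\mu\lambda Z\,X\,\vec Y.\ Z\lor X\,\vec Y.
\]
The equations for $\Join_\eta$ are placed before those for the $F'_j$. Their bodies contain no fixpoint variables, so they act as constants. We shall put a start equation for a new variable $S$ in front. The result has polynomial size and order at most $k$.

\begin{lemma}\label{lem:guard}
\begin{enumerate}
\item In the solutions, $\sem{F'_1}(\emptyset)=\sem{F_1}$.
\item If the start equation demands $F'_1$ only at $Q$, and mentions no other guarded variable, then the width is $O(N^2)$ for the fine and the coarse pooling. The same holds if only the index $(\infty,\ldots,\infty)$ is used.
\end{enumerate}
\end{lemma}
\begin{proof}
For $Z=\emptyset$ the guards are identities. Part 1 follows from Lemma~\ref{lem:rel}, relating $d'$ to $d$ when $d'(\emptyset)=d$.

For part 2, note that an approximant of $F'_i$ is either $\bot$ or maps $Q$ to $\top$. Also, a guarded argument denotes $\top$ when $Z=Q$. By induction on Definition~\ref{def:dem}, all components of demanded tuples therefore denote $\top$, except that the second component of a tuple for $\Join_\eta$ may denote $\bot$. For the coarse pooling, this leaves at most two tuples per head.

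For the fine pooling we count sequences of tags. Call $e$ \emph{inner} if it is the second argument in $\Join_\eta\,Z\,e$. The pool of an inner subformula receives tuples only from $X\,\vec Y$ in the body of $\Join_\eta$, so their tags are fixed. Every application is inner, has type $\obj$, is one of the $Y_i$, or has head $\Join_\eta$. An application of the first two kinds produces one sequence of tags. One of the third kind only copies tuples from one pool to another. Hence at most $N$ sequences occur at heads other than the $\Join_\eta$. An application of the last kind prefixes two fixed tags to one of these sequences. Altogether there are $O(N^2)$ demanded tuples.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}}

Model checking order-$k$ recursion schemes against alternating automata with a single priority is $k$-EXPTIME hard~\cite{KO}. The translation of~\cite{KLB} turns this problem, in polynomial time, into model checking of order-$k$ HESs with only $\nu$-equations. By duality, model checking order-$k$ HESs $\HES$ with only $\mu$-equations is $k$-EXPTIME hard as well.

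For such an $\HES$, let $\HES^{\true}$ and $\HES^{\false}$ be the guarded systems with start equations $S=_\mu F'_1\,\true$ and $S=_\mu F'_1\,\false$. By Lemma~\ref{lem:guard}, $\HES^{\true}$ has width $O(N^2)$, and $\LTS\models\HES^{\false}$ if and only if $\LTS\models\HES$. We claim that the saturated environment of $\HES^{\true}$ contains $F'_1:\top\to q_0$ if and only if $\LTS\models\HES^{\false}$.

Suppose that $\LTS\models\HES^{\false}$. Apply Theorem~\ref{thm:HKT} to $\HES^{\false}$ with the exact flow sets. Player 0 has a move at $S:q_0$, so $F'_1\,\false$ has type $q_0$ under the saturated environment of $\HES^{\false}$. Since $\false$ has no type, that environment contains $F'_1:\top\to q_0$. Each formula in a flow set of $\HES^{\false}$ becomes a member of the corresponding flow set of $\HES^{\true}$ when some occurrences of $\false$ are changed to $\true$, and this change preserves its types. By induction, every saturation step for $\HES^{\false}$ is therefore also one for $\HES^{\true}$.

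Conversely, suppose that saturation for $\HES^{\true}$ derives the binding. There are no $\nu$-equations, so each binding is justified by bindings derived earlier. The variable $S$ occurs in no body, and the other equations of the two systems coincide. In $\TG(\LTS,\HES^{\false})$, player 0 moves to $\{F'_1:\top\to q_0\}$, and afterwards always to earlier bindings. All plays are finite and she is never stuck. By Theorem~\ref{thm:KLB}, $\LTS\models\HES^{\false}$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

In each part, we reduce a hard problem to model checking in such a way that the parameter is polynomial in $N$ for one of the two answers. An algorithm with the stated bound could then be run with a clock, and the other answer reported if time runs out.

\paragraph{Part 1.}
Given $\LTS$ and $\HES$ of order $k$, obtain $\LTS'$ by adding a transition with a fresh action $r$ from every state to $q_0$. Let $\HES'$ be the guarded system with start equation $S=_\mu\dia{r}(F'_1\,S)$. By Lemma~\ref{lem:guard}, the first iterate of $S$ is $Q$ if $\LTS\models\HES$, and $\emptyset$ otherwise. In either case it is the limit. Thus $\LTS'\models\HES'$ if and only if $\LTS\models\HES$, and in the positive case $w_{\mathrm{lim}}=O(N^2)$ by Lemma~\ref{lem:guard}. The clocked algorithm would solve a $k$-EXPTIME hard problem~\cite{ALS} in time $\exp_{k-1}(N^{O(1)})$, contradicting the time hierarchy theorem.

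\paragraph{Part 2.}
There is a bound on the order, depending on $r$, for which the following problem is $(r+2)$-EXPTIME hard: decide whether a closed simply typed $\lambda$-term $M:\obj\to\obj\to\obj$ of at most that order normalizes to $\lambda xy.x$ or to $\lambda xy.y$. This is due to Mairson; see~\cite{Terui}.

By $\eta$-expansion and $\lambda$-lifting, present $M$ as the variable $G_1$ in non-recursive equations $G_j=\lambda\vec X.\,\psi_j$ whose bodies consist of applications only. The order remains bounded, and the size, including types, grows at most exponentially.

Let $\LTS$ have one state. Apply the guard construction, with $\land$ in place of $\lor$, to the HES consisting of $F_1=G_1\,\true\,\false$ and these equations. Write $W$ for the resulting $F'_1$. Then $\sem{W}(\emptyset)=\emptyset$, and $\sem{W}(Q)=\sem{F_1}$ by the dual of Lemma~\ref{lem:guard}(1). So $W$ is the identity if $M$ normalizes to $\lambda xy.x$, and is $\bot$ otherwise. Add the equations
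\[
\begin{array}{ll}
S=H_1\,A\,B\,\false;\qquad & H_j=\lambda\vec X\,Y.\ W\,(([\vec H/\vec G]\psi_j)\,Y);\\
A=\lambda Y.\,W\,\true; & B=\lambda Y.\,\false,
\end{array}
\]
with $S$ first. The type of $H_j$ is that of $G_j$ with $\obj$ replaced by $\obj\to\obj$. There is no recursion, so the signs are irrelevant.

If $M$ normalizes to $\lambda xy.x$, then $H_1$ denotes the first projection, and $\sem{S}=\sem{A\,\false}=Q$.

Otherwise, $W$, $A$, $B$, and all $H_j$ denote $\bot$, and $\sem{S}=\emptyset$. We examine $U$ in this case. Start with $H_1\,A\,B\,\false$, and alternately unfold and pass to the argument of $W$. The resulting chain of calls follows the head reduction of $G_1\,x\,y$. Hence it ends with $B\,\false$ and does not contain $A\,\false$. The arguments in the chain are $\false$ and formulas built from $A$, $B$, and the $H_j$. They all denote $\bot$, and the latter have no subformulas of type $\obj$.

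Apart from $S$, every other call in $U$ comes from unfolding $W\,\chi$ with $\chi$ in the chain. By induction on the unfolding, the parameter $Z$ is then always bound to a formula of the chain, which denotes $\emptyset$. Every other argument is a conjunction with such a formula, or a partial application of a variable of the guarded system to such a formula and further arguments. So all arguments of all calls in $U$ denote $\bot$, and $w_{\mathrm{call}}\le N$.

The clocked algorithm would therefore solve an $(r+2)$-EXPTIME hard problem in $(r+1)$-fold exponential time, which is impossible.

\paragraph{Part 3.}
Take a CNF formula with variables $z_1,\ldots,z_m$. Let the states of $\LTS$ be $q_0$, the clauses, and the literals. There is an $a$-transition from $q_0$ to each clause, a $b$-transition from each clause to each of its literals, and a loop labeled $l$ at each literal $l$. Consider the non-recursive HES
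\begin{align*}
S&=G_1\,\false;\\
G_i&=\lambda X.\ G_{i+1}\,(X\lor\dia{z_i}\true)\lor G_{i+1}\,(X\lor\dia{\neg z_i}\true)\qquad(1\le i\le m);\\
G_{m+1}&=\lambda X.\ [a]\dia{b}X.
\end{align*}
It holds in $\LTS$ exactly when the formula is satisfiable. If the literals $l_1,\ldots,l_m$ form a satisfying assignment, then the $m+1$ bindings $G_i:\{l_1,\ldots,l_{i-1}\}\to q_0$ give a winning subgame. The clocked algorithm would decide satisfiability in polynomial time.\qed

\end{document}
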